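\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\KL}{\operatorname{KL}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The Number of Generalized Hantzsche--Wendt Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count closed flat $n$-manifolds whose holonomy group $(\Z/2)^k$ acts diagonally on the translation lattice. We prove that their number is $2^{n^2/2+o(n^2)}$ whenever $k=n-o(n)$ and $k<n$. In particular, this determines the growth of the number of generalized Hantzsche--Wendt manifolds. It also implies that the proportion of torsion-free groups among the crystallographic groups of diagonal type decays exponentially in $n^2$.
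\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A closed flat $n$-manifold is called a generalized Hantzsche--Wendt manifold, or a GHW manifold, if its holonomy group is $(\Z/2)^{n-1}$. This is the largest elementary abelian $2$-group which occurs as a holonomy group in dimension $n$. The first examples are the Klein bottle and the three-dimensional manifold of Hantzsche and Wendt. A flat manifold is of diagonal type if its translation lattice has a basis in which the holonomy group consists of diagonal matrices. Rossetti and Szczepa\'nski introduced GHW manifolds and proved the following:

\begin{thm}[{\cite[Theorem 3.1]{RS}}]\label{thm:RS}
Every GHW manifold is of diagonal type.
\end{thm}

In this paper we determine the growth of the number of these manifolds. Let $F(n,k)$ be the number of affine equivalence classes of closed flat $n$-manifolds of diagonal type with holonomy group $(\Z/2)^k$. By Bieberbach's theorems, one may equally count up to homeomorphism. All logarithms are to the base $2$.

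\begin{mainthm}
{\rm (1)} For every $\varepsilon>0$ there are $\delta>0$ and $n_0$ such that
\[
 \left|\log F(n,k)-\frac{n^2}{2}\right|\le\varepsilon n^2
\]
for all $n\ge n_0$ and all $k$ with $(1-\delta)n\le k\le n-1$.

{\rm (2)} The number $F(n,n-1)$ of GHW manifolds of dimension $n$ satisfies
\[
 \log F(n,n-1)=\frac{n^2}{2}+O(n^{3/2}\log n).
\]
\end{mainthm}

There are $2^{n^2+o(n^2)}$ crystallographic groups of diagonal type with point group $(\Z/2)^{n-1}$ (see Section \ref{sect:appl}). Thus the absence of torsion halves the exponent. If the rank of the point group is not fixed, we obtain the following:

\begin{cor}\label{cor:gap}
There is a constant $c>0$ such that, for all large $n$, the number of closed flat $n$-manifolds of diagonal type is at most $2^{(1-c)n^2}$. Their fundamental groups form a proportion at most $2^{-cn^2/2}$ of the isomorphism classes of $n$-dimensional crystallographic groups of diagonal type.
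\end{cor}

Let us describe what was known. Buser \cite{Bu} gave a doubly exponential upper bound for the number of all crystallographic groups. The lower bound $2^{n^2+o(n^2)}$, which comes from groups of diagonal type, goes back to Schwarzenberger \cite{Sch}. By the computations of Cid and Schulz \cite{CS}, there are $1,3,12,123,2536$ GHW manifolds in dimensions $2,\dots,6$ (see \cite[Section 4]{RS}). Miatello and Rossetti \cite{MR} constructed exponentially many orientable ones in odd dimensions. Real Bott manifolds, which are iterated circle bundles described by triangular matrices, supply $2^{n^2/2+o(n^2)}$ GHW manifolds (see Choi, Masuda and Oum \cite{CMO}, and G\c{a}sior and Szczepa\'nski \cite{GS}). So the lower bounds in Main Theorem are essentially known, and our contribution is the upper bounds. To our knowledge, the best previous upper bound was $2^{n^2+o(n^2)}$, obtained by counting all defining matrices without regard to torsion.

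We use the description of manifolds of diagonal type by subspaces of $(\F_2^2)^n$, as in Popko and Szczepa\'nski \cite{PS}. A subspace which acts freely on the torus has dimension $n-d$ with $d\ge0$. For $d=0$ it is given by a matrix all of whose principal minors equal $1$, and such a matrix becomes triangular after a permutation of the indices \cite{MP}. For $d\ge1$ we know of no comparable normal form. Instead, we show that a new coordinate can be attached to $m$ given ones with only about $m$ bits of entropy, although $2m$ bits are needed to write it down.

Three techniques from other subjects enter the proof. The first is the estimate of Chor and Goldreich \cite{CG} for a bilinear form in two independent random variables. The second is the bound for the constant term of a bounded analytic function by its size on a short interval, as used by Borwein, Erd\'elyi and K\'os \cite{BEK}. The third is the use of conditioning to make random variables nearly independent \cite{Mo,RT}.

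Section \ref{sect:basic} contains the dictionary between manifolds and subspaces, and the inequalities which we need. In Section \ref{sect:bias} we attach to a freely acting subspace a function called the bias, and we show that every extension of the subspace produces points at which the bias is large. In Section \ref{sect:mean} we prove that the bias is small in mean square. These two facts are combined in Section \ref{sect:upper}. Section \ref{sect:one} gives a separate combinatorial argument, with an explicit error term, for $d=1$. Main Theorem is proved in Section \ref{sect:main}, and Corollary \ref{cor:gap} in Section \ref{sect:appl}.

\section{Basic facts}\label{sect:basic}

\subsection{Definitions}

Put $\F=\F_2$ and $V_n=(\F^2)^n$. We write $(x_j(v),y_j(v))$ for the $j$-th component of $v\in V_n$, and we set $\chi_j=x_j+y_j$. The group $\F^2$ acts on $\R/\Z$ by
\[
 (x,y)\cdot t=(-1)^{x+y}t+y/2 .
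\]
Hence $V_n$ acts on $\R^n/\Z^n$. For a subspace $W\subset V_n$, let $\Gamma_W$ be the group of all lifts to $\R^n$ of elements of $W$. It is a crystallographic group.

\begin{defn}
A subspace $W\subset V_n$ is \emph{effective} if $\chi_1,\dots,\chi_n$ have no common nonzero zero in $W$. It is \emph{free} if every nonzero $w\in W$ has a component equal to $(1,1)$. We denote by $N(n,d)$ the number of free subspaces of $V_n$ of dimension $n-d$.
\end{defn}

If $W$ is effective, then $\Gamma_W$ has translation lattice $\Z^n$ and point group isomorphic to $W$. The only element of $\F^2$ without a fixed point on $\R/\Z$ is $(1,1)$. Therefore $\Gamma_W$ is torsion-free if and only if $W$ is free.

\subsection{Groups and subspaces}

The next two lemmas are standard (cf.\ \cite{MR,PS}).

\begin{lem}\label{lem:dict}
Every $n$-dimensional crystallographic group of diagonal type is isomorphic to $\Gamma_W$ for an effective $W\subset V_n$. In particular, $F(n,n-d)\le N(n,d)$.
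\end{lem}
\begin{proof}
Choose coordinates in which the lattice is $\Z^n$ and each element $\gamma$ acts by $t_j\mapsto\pm t_j+c_j(\gamma)$. If the $j$-th sign of $\gamma$ is $+$, then $\gamma^2\in\Z^n$ gives $c_j(\gamma)\in\frac12\Z$. If some $\gamma_0$ has $j$-th sign $-$, move the origin of the $j$-th axis so that $c_j(\gamma_0)=0$. For any other $\gamma$ with $j$-th sign $-$, the first case applies to $\gamma\gamma_0$. Hence all $c_j(\gamma)$ lie in $\frac12\Z$.
\end{proof}

\begin{lem}\label{lem:fibre}
Let $W$ be effective. Suppose that exactly $e$ of the functionals $\chi_j|_W$ vanish, and that the others are pairwise distinct. Then there are at most $n!\,2^{n+e^2}$ effective subspaces $W'$ with $\Gamma_{W'}\cong\Gamma_W$.
\end{lem}
\begin{proof}
By Bieberbach's theorem, an isomorphism is conjugation by a map $t\mapsto At+b$, and here $A\in\mathrm{GL}_n(\Z)$. The matrix $A$ carries the simultaneous eigenspaces of one point group to those of the other. So, after a permutation of the coordinates of $W'$, it is the direct sum of a diagonal sign matrix and a matrix $A_0\in\mathrm{GL}_e(\Z)$ acting on the coordinates with $\chi_j|_W=0$.

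The conjugation sends $t\mapsto St+c$ to $t\mapsto St+Ac+(1-S)b$. If $\chi_j|_W\ne0$, it follows that $2b_j\in\frac12\Z$. Thus $W'$ is determined by the permutation, these numbers $2b_j$ modulo $\Z$, and $A_0$ modulo $2$.
\end{proof}

\subsection{Inequalities}

Let $f$ be a real function on $\{0,1\}^m$ with Fourier--Walsh coefficients $\widehat f(S)$, $S\subset\{1,\dots,m\}$. For $-1\le\rho\le1$ we have
\begin{equation}\label{noise}
 \sum_S\rho^{|S|}\widehat f(S)^2=\E_\rho\bigl[f(\sigma)f(\sigma')\bigr].
\end{equation}
Here $\sigma$ is uniform, and $\sigma'_j=\sigma_j$ with probability $(1+\rho)/2$, independently for each $j$ (see \cite[Chapter 2]{OD}).

\begin{lem}[{cf.\ \cite[Chapter 3]{Ah}}]\label{lem:slit}
Let $0<\varepsilon<1$ and $0<\lambda\le1$. If a polynomial $P$ satisfies $|P|\le1$ on the closed unit disc and $|P|\le\lambda$ on $[-1,-1+\varepsilon]$, then $|P(0)|\le\lambda^{\varepsilon/\pi}$.
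\end{lem}
\begin{proof}
The two-constants theorem gives $|P(0)|\le\lambda^\omega$, where $\omega$ is the harmonic measure at $0$ of the segment in the slit disc. A M\"obius transformation followed by a square root maps the slit disc to the upper half disc. It sends the slit to the diameter and $0$ to $i\sqrt{1-\varepsilon}$. Hence
\[
 \omega=1-\frac4\pi\arctan\sqrt{1-\varepsilon}
 =\frac2\pi\arcsin\frac{\varepsilon}{2-\varepsilon}\ge\frac\varepsilon\pi .\qedhere
\]
\end{proof}

We write $H$ for Shannon entropy. Let $\nu,\mu$ be probability distributions on a finite set with $\operatorname{supp}\nu\subset\operatorname{supp}\mu$, and put $\KL(\nu\|\mu)=\E_\nu\log(\nu/\mu)$. For any real function $\Phi$, Jensen's inequality gives
\begin{equation}\label{gibbs}
 \E_\nu\Phi\le\KL(\nu\|\mu)+\log\sum_{z\in\operatorname{supp}\nu}\mu(z)2^{\Phi(z)} .
\end{equation}

\section{The bias of a free subspace}\label{sect:bias}

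\subsection{Truncations}\label{subsect:trunc}

Fix $1\le d<n$. Let $\mathcal F$ be the set of free subspaces $W\subset V_n$ such that $x_{d+1},\dots,x_n$ restrict to a basis of $W^*$. The functionals $x_1,\dots,x_n$ span the dual of any free subspace. So $n-d$ of them form a basis when the dimension is $n-d$, and
\begin{equation}\label{normal}
 N(n,d)\le2^n|\mathcal F| .
\end{equation}

Let $W\in\mathcal F$, and let $w_{d+1},\dots,w_n$ be the basis dual to $x_{d+1},\dots,x_n$. For $d\le m\le n$, let $\pr_m:V_n\to V_m$ be the projection to the first $m$ components, and put
\[
 W_m=\langle w_{d+1},\dots,w_m\rangle,\qquad U_m=\pr_m(W_m).
\]
On $W_m$ we have $x_j=0$ for $j>m$. Hence $U_m$ is a free subspace of $V_m$, and $\pr_m:W_m\to U_m$ is an isomorphism. We have $U_d=0$ and $U_n=W$. Moreover
\[
 V_m=U_m\oplus C,\qquad C=\{v\in V_m \mid x_j(v)=0\ \ (d<j\le m)\},
\]
where $\dim U_m=m-d$ and $\dim C=m+d$.

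For $a>m$ we define
\[
 s_a=\pr_m(w_a)\in C,\qquad r_a=y_a\circ(\pr_m|_{W_m})^{-1}\in U_m^*,\qquad z_a=(s_a,r_a).
\]
We identify $U_m^*$ with $\F^{m-d}$ by the basis $x_{d+1},\dots,x_m$. Then $z_a$ lies in the set $Z=C\times\F^{m-d}$, which has $2^{2m}$ elements and does not depend on $W$. The following is immediate from the definitions.

\begin{lem}\label{lem:data}
If $m+R\le n$, then $U_{m+R}$ is determined by $U_m$, the elements $z_{m+1},\dots,z_{m+R}$, and the $R^2$ bits $y_a(w_b)$ with $m<a,b\le m+R$.
\end{lem}

\subsection{Definition of the bias}

Write $U=U_m$. For $\sigma\in\{0,1\}^m$, let $L_\sigma\subset V_m$ be the subspace given by $x_j=0$ if $\sigma_j=0$, and by $y_j=0$ if $\sigma_j=1$. It has dimension $m$, and none of its elements has a component $(1,1)$. Thus $L_\sigma\cap U=0$. It follows that there are a subspace $C_\sigma\subset C$ of codimension $d$ and a linear map $\varphi_\sigma:C_\sigma\to U$ such that
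\[
 L_\sigma=\{s+\varphi_\sigma(s)\mid s\in C_\sigma\}.
\]

\begin{defn}
For $z=(s,r)\in Z$, put
\[
 f_z(\sigma)=\begin{cases}(-1)^{r(\varphi_\sigma(s))}&\text{if } s\in C_\sigma,\\ 0&\text{otherwise,}\end{cases}
 \qquad \beta(z)=2^{-m}\sum_\sigma f_z(\sigma).
\]
We call $\beta$ the \emph{bias} of $U$.
\end{defn}

For a family of elements $z_a=(s_a,r_a)$ of $Z$ and sets $I,J$ of indices, we write $s_I=\sum_{a\in I}s_a$ and $r_J=\sum_{a\in J}r_a$.

\begin{defn}
A finite family $(z_a)$ in $Z$ is \emph{admissible} for $U$ if every set of $2d+2$ indices contains subsets $\emptyset\ne J\subset I$ such that $|I|\ge2$ and
\begin{equation}\label{large}
 |\beta(s_I,r_J)|\ge2^{-3d-3}.
\end{equation}
\end{defn}

\subsection{The condition imposed by freeness}

\begin{prop}\label{prop:adm}
For $W\in\mathcal F$, the family $(z_a)_{a>m}$ is admissible for $U_m$.
\end{prop}
\begin{proof}
Divide the given $2d+2$ indices into $d+1$ pairs. Since $C_\sigma$ has codimension $d$, for each $\sigma$ there is a nonempty union $I$ of pairs with $s_I\in C_\sigma$. There are fewer than $2^{d+1}$ such unions. So we can fix $I$ for which
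\[
 \Sigma=\{\sigma\mid s_I\in C_\sigma\}
\]
has density at least $2^{-d-1}$. This means that $\beta(s_I,0)\ge2^{-d-1}$.

Put $w_I=\sum_{a\in I}w_a$ and $c_a=y_a(w_I)$. For $\sigma\in\Sigma$, let $u\in W_m$ be the lift of $\varphi_\sigma(s_I)$, and consider the nonzero vector $w=w_I+u$ of $W$. We have $\pr_m(w)\in L_\sigma$, and $x_j(w)=0$ for $j>m$ outside $I$. As $W$ is free, $y_a(w)=1$ for some $a\in I$. Since $y_a(w)=c_a+r_a(\varphi_\sigma(s_I))$, we obtain
\[
 \prod_{a\in I}\left(1+(-1)^{c_a+r_a(\varphi_\sigma(s_I))}\right)=0 .
\]
Expanding the product and summing over $\sigma\in\Sigma$ gives
\[
 \sum_{J\subset I}(-1)^{\sum_{a\in J}c_a}\,\beta(s_I,r_J)=0 .
\]
The term with $J=\emptyset$ is at least $2^{-d-1}$, and there are fewer than $2^{2d+2}$ other terms. One of them satisfies (\ref{large}).
\end{proof}

\section{Mean square of the bias}\label{sect:mean}

We keep $m\le n$ and $U$ as above, and we fix $0<\varepsilon<1$. The main estimate of the paper is the following:

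\begin{prop}\label{prop:mean}
Let $p$ and $q$ be nonnegative functions on $U^*$ and $Z$ respectively, each of total mass at most $1$. Put $\bar q(s)=\sum_rq(s,r)$. Suppose that $p\le2^{-i}$ and $\bar q\le2^{-j}$ for real numbers $i,j$ with $i+j\ge m+\varepsilon n$. Then
\[
 \sum_{\xi\in U^*}\ \sum_{(s,r)\in Z}p(\xi)\,q(s,r)\,\beta(s,r+\xi)^2\le2^{-\varepsilon^2n/16}.
\]
\end{prop}

The left side is the average, over independent uniform $\sigma$ and $\sigma'$, of
\[
 K(\sigma,\sigma')=\sum_{\xi,s,r}p(\xi)\,q(s,r)\,f_{(s,r+\xi)}(\sigma)\,f_{(s,r+\xi)}(\sigma').
\]
Our bound for $K$ is useful when $\sigma$ and $\sigma'$ are nearly opposite. We pass from such pairs to independent pairs by Lemma \ref{lem:slit}.

\begin{lem}\label{lem:pair}
If $\sigma$ and $\sigma'$ agree in exactly $g$ places, then $|K(\sigma,\sigma')|\le2^{(g-\varepsilon n)/2}$.
\end{lem}
\begin{proof}
Put $C'=C_\sigma\cap C_{\sigma'}$ and $\psi=\varphi_\sigma+\varphi_{\sigma'}:C'\to U$. The map $s\mapsto s+\varphi_\sigma(s)$ embeds $\ker\psi$ in $L_\sigma\cap L_{\sigma'}$, which has dimension $g$. So each fibre of $\psi$ has at most $2^g$ elements.

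For $u\in U$, let $\widehat p(u)=\sum_\xi p(\xi)(-1)^{\xi(u)}$. Then
\[
 K(\sigma,\sigma')=\sum_{s\in C'}\sum_rq(s,r)(-1)^{r(\psi(s))}\,\widehat p(\psi(s)).
\]
By the Cauchy--Schwarz inequality and Parseval's identity,
\[
 K(\sigma,\sigma')^2\le\sum_{s\in C'}\bar q(s)\,\widehat p(\psi(s))^2
 \le2^{g-j}\sum_{u\in U}\widehat p(u)^2
 =2^{g-j}\,|U|\sum_\xi p(\xi)^2 .
\]
The right side is at most $2^{g-j+m-i}\le2^{g-\varepsilon n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Consider the polynomial
\[
 P(\rho)=\sum_{\xi,s,r}p(\xi)\,q(s,r)\sum_S\rho^{|S|}\,\widehat{f}_{(s,r+\xi)}(S)^2 .
\]
The quantity to be estimated is $P(0)$. The coefficients of $P$ are nonnegative, and their sum is at most $1$ because $|f_z|\le1$. Hence $|P|\le1$ on the closed unit disc.

For $\rho\in[-1,-1+\varepsilon]$, formula (\ref{noise}) and Lemma \ref{lem:pair} give
\[
 |P(\rho)|=\bigl|\E_\rho K(\sigma,\sigma')\bigr|
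 \le2^{-\varepsilon n/2}\left(1+(\sqrt2-1)\frac{1+\rho}{2}\right)^m
 \le2^{-\varepsilon n/5}.
\]
In the last step we used $m\le n$ and $(\sqrt2-1)/(2\ln2)<3/10$. By Lemma \ref{lem:slit}, we have $P(0)\le2^{-\varepsilon^2n/(5\pi)}$. Since $5\pi<16$, the proposition follows.
\end{proof}

\section{Upper bound for the number of free subspaces}\label{sect:upper}

The goal of this section is the following theorem.

\begin{thm}\label{thm:upper}
For every $0<\varepsilon<1$ there are $\delta>0$ and $n_0$ such that
\[
 \log N(n,d)\le\left(\tfrac12+11\varepsilon\right)n^2
\]
for all $n\ge n_0$ and $1\le d\le\delta n$.
\end{thm}

\subsection{Choice of parameters}

Put
\[
 \tau=\lceil1/\varepsilon\rceil+1,\quad B=\lceil128/\varepsilon^3\rceil,\quad
 D=\lfloor\varepsilon n/B\rfloor,\quad R=BD,\quad \kappa=\varepsilon^2n/64 .
\]
Then $R\le\varepsilon n$ and $D\log3\le\varepsilon^2n/64$, while $D$ grows linearly with $n$. So we can choose $\delta$ and $n_0$ such that, for $n\ge n_0$ and $d\le\delta n$, we have $\varepsilon n\ge1$ and
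\begin{gather}
 (\tau+1)\,3^D\,2^{6d+7}\le2^{\varepsilon^2n/32},\label{par1}\\
 \kappa^{-1}+(\tau+1)(2d+2)\le\varepsilon D.\label{par2}
\end{gather}
These conditions are assumed for the rest of the section.

\subsection{Independent families}

Fix $m$ and $U$. Let $\mu$ be a probability distribution on $Z$. We say that $z\in Z$ is \emph{rare} if $0<\mu(z)\le2^{-m-2\varepsilon n}$, and we let $\theta(\mu)$ be the total mass of the rare elements. The support of $\mu$ has at most $2^{m+2\varepsilon n}$ other elements, and $|Z|\le2^{2n}$. Hence
\begin{equation}\label{entrare}
 H(\mu)\le1+m+2\varepsilon n+2n\,\theta(\mu).
\end{equation}
For $\mathbf z=(z_1,\dots,z_D)\in Z^D$, let $Y(\mathbf z)$ be the number of indices $a$ such that $z_a$ is rare.

\begin{lem}\label{lem:iid}
We have
\[
 \sum_{\mathbf z\ \mathrm{admissible}}\mu^{\otimes D}(\mathbf z)\,2^{\kappa Y(\mathbf z)}
 \le2^{1+\kappa(\tau+1)(2d+2)} .
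\]
\end{lem}
\begin{proof}
(1) \emph{Classes of rare elements.}
Let $\bar\mu$ be the marginal of $\mu$ on $C$. For $0\le t\le\tau$, let $Z_t$ be the set of rare elements $(s,r)$ with
\[
 \min\left\{\tau,\ \left\lfloor\frac{-\log\bar\mu(s)}{\varepsilon n}\right\rfloor\right\}=t .
\]
Put $j_t=t\varepsilon n$ and $i_t=m+\varepsilon n-j_t$. Then
\begin{equation}\label{levels}
 \bar\mu(s)\le2^{-j_t},\qquad \frac{\mu(s,r)}{\bar\mu(s)}\le2^{-i_t}
 \qquad\text{for }(s,r)\in Z_t .
\end{equation}
For $t<\tau$ the second inequality follows from $\bar\mu(s)>2^{-j_t-\varepsilon n}$. For $t=\tau$ it holds because $i_\tau\le0$.

(2) \emph{One large value of the bias.}
By a \emph{test} we mean a triple $(t,I,J)$ with $0\le t\le\tau$, $\emptyset\ne J\subset I\subset\{1,\dots,D\}$ and $|I|\ge2$. There are at most $(\tau+1)3^D$ tests. The \emph{pivots} of a test are $a=\min J$ and $a'=\min(I\setminus\{a\})$. We say that $\mathbf z$ passes the test if $z_a,z_{a'}\in Z_t$ and (\ref{large}) holds. This depends only on the terms indexed by $I$.

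Let $\mathbf z$ have distribution $\mu^{\otimes D}$. We claim that, given all terms other than $z_a$ and $z_{a'}$, the probability of passing is at most
\[
 \lambda=2^{6d+6-\varepsilon^2n/16}.
\]
To see this, fix $s_a$ as well. Let $p(\xi)=\mu(s_a,\xi)/\bar\mu(s_a)$ if $(s_a,\xi)\in Z_t$, and $p(\xi)=0$ otherwise. Let $q$ be the image of $\mu|_{Z_t}$ under the map
\[
 z_{a'}\longmapsto(s_I,\ r_{J\setminus\{a\}}).
\]
Since $s_I$ is a fixed translate of $s_{a'}$, (\ref{levels}) gives $\bar q\le2^{-j_t}$ and $p\le2^{-i_t}$. The claim now follows from Proposition \ref{prop:mean}, with $\xi=r_a$, and Markov's inequality.

(3) \emph{Many large values.}
A \emph{chain} of length $l$ is a sequence of $l$ tests in which the set $I$ of each test contains no pivot of an earlier test. Integrate over the pivots of the first test, then over those of the second, and so on. By (2), the probability of passing all tests of a given chain is at most $\lambda^l$.

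Let $\mathbf z$ be admissible. As long as some class $Z_t$ contains the terms of $2d+2$ remaining indices, admissibility provides a test on these indices which $\mathbf z$ passes. We record this test and discard its two pivots. When the process stops, we have a chain of some length $l$ which $\mathbf z$ passes, and
\[
 Y(\mathbf z)\le2l+(\tau+1)(2d+2).
\]
Therefore the sum in the lemma is at most
\[
 2^{\kappa(\tau+1)(2d+2)}\sum_{l\ge0}\left((\tau+1)\,3^D\,\lambda\,2^{2\kappa}\right)^l .
\]
By (\ref{par1}), the ratio of this geometric series is at most $1/2$.
\end{proof}

\subsection{Entropy of an extension}

From now on $W$ is a uniformly distributed element of $\mathcal F$, so that $U_m$ and $z_a$ are random variables.

\begin{prop}\label{prop:step}
If $d\le m\le n-R$, then
\[
 H(z_{m+1},\dots,z_{m+R}\mid U_m)\le R\,(m+7\varepsilon n).
\]
\end{prop}
\begin{proof}
A permutation of the components $m+1,\dots,n$ preserves $\mathcal F$, fixes $U_m$ and permutes the $z_a$. So the $z_a$ are exchangeable given $U_m$. It follows that the numbers
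\[
 h_i=H(z_{m+i}\mid U_m,z_{m+1},\dots,z_{m+i-1})\qquad(1\le i\le R)
\]
satisfy $2n\ge h_1\ge h_2\ge\dots\ge h_R\ge0$.

Let $i$ be one of the $B$ numbers $1,D+1,\dots,R-D+1$. Condition on a value $\omega$ of $(U_m,z_{m+1},\dots,z_{m+i-1})$. Let $\nu_\omega$ be the conditional distribution of $(z_{m+i},\dots,z_{m+i+D-1})$. Its $D$ marginals are all equal to one distribution $\mu_\omega$, and $\E_\omega H(\mu_\omega)=h_i$. By the chain rule,
\[
 \E_\omega\KL(\nu_\omega\|\mu_\omega^{\otimes D})
 =Dh_i-(h_i+\dots+h_{i+D-1})\le D\,(h_i-h_{i+D-1}).
\]

By Proposition \ref{prop:adm}, the support of $\nu_\omega$ consists of admissible families. We apply (\ref{gibbs}) with $\Phi=\kappa Y$, where rare elements are defined by $\mu_\omega$. Lemma \ref{lem:iid} gives
\[
 \kappa D\,\theta(\mu_\omega)\le\KL(\nu_\omega\|\mu_\omega^{\otimes D})+1+\kappa(\tau+1)(2d+2).
\]
Averaging over $\omega$ and using (\ref{par2}), we find
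\[
 \E_\omega\theta(\mu_\omega)\le\frac{h_i-h_{i+D-1}}{\kappa}+\varepsilon .
\]
Together with (\ref{entrare}), this yields
\[
 h_i\le m+5\varepsilon n+\frac{2n}{\kappa}\,(h_i-h_{i+D-1}).
\]
The sum of $h_i-h_{i+D-1}$ over our $B$ values of $i$ is at most $2n$. Hence
\[
 h_1+h_2+\dots+h_R\le R\,(m+5\varepsilon n)+\frac{4n^2D}{\kappa}.
\]
The last term equals $256nR/(\varepsilon^2B)$, which is at most $2\varepsilon nR$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

By Lemma \ref{lem:data}, Proposition \ref{prop:step} and $R\le\varepsilon n$, we have
\[
 H(U_{m+R})\le H(U_m)+R\,(m+8\varepsilon n)\le H(U_m)+\frac{(m+R)^2-m^2}{2}+8\varepsilon nR
\]
for $d\le m\le n-R$. We start from $H(U_d)=0$ and iterate until we reach $m$ with $n-R<m\le n$. Then $H(U_m)\le n^2/2+8\varepsilon n^2$. By Lemma \ref{lem:data}, the subspace $W=U_n$ is determined by $U_m$ and
\[
 2m(n-m)+(n-m)^2\le2\varepsilon n^2
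\]
further bits. Thus $\log|\mathcal F|=H(W)\le(\frac12+10\varepsilon)n^2$. The theorem follows from (\ref{normal}) and $n\le\varepsilon n^2$. \qed

\section{The case $d=1$}\label{sect:one}

For $d=1$ it is enough to use the freeness of $W$ on sums of four basis vectors. This leads to an explicit error term.

\begin{thm}\label{thm:one}
We have $\log N(n,1)\le n^2/2+O(n^{3/2}\log n)$.
\end{thm}

\subsection{A counting lemma}

Let $E$ be a finite set and $\mathcal G\subset(\F^2)^E$. We say that $\mathcal G$ \emph{shatters} a subset $E'\subset E$ if there are three-element sets $T_e\subset\F^2$ such that the projection of $\mathcal G$ to $(\F^2)^{E'}$ contains $\prod_{e\in E'}T_e$. The following is a known variant of the Sauer--Shelah lemma (cf.\ \cite{DSS}).

\begin{lem}\label{lem:sauer}
If $\mathcal G$ shatters no set with more than $l$ elements, then
\[
 |\mathcal G|\le2^{|E|}\sum_{i=0}^{l}\binom{|E|}{i}2^i\le2^{|E|}(2|E|+1)^l .
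\]
\end{lem}
\begin{proof}
We use induction on $|E|$. The case $E=\emptyset$ is clear. We also allow $l=-1$, in which case $\mathcal G$ is empty. Fix $e\in E$, and let $\mathcal G'$ be the projection of $\mathcal G$ which forgets $e$. For each of the four three-element sets $T\subset\F^2$, let $\mathcal G_T\subset\mathcal G'$ consist of the elements whose fibre in $\mathcal G$ contains $T$. Counting fibre by fibre, we have
\[
 |\mathcal G|\le2|\mathcal G'|+\sum_T|\mathcal G_T| .
\]
If $\mathcal G_T$ shatters $E'$, then $\mathcal G$ shatters $E'\cup\{e\}$. So the induction hypothesis applies to $\mathcal G'$ with $l$ and to each $\mathcal G_T$ with $l-1$. Pascal's rule gives the first inequality, and the second is elementary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

Let $\Omega$ be a finite set coloured with two colours. We call a matrix $M\in\F^{\Omega\times\Omega}$ \emph{good} if it has the following property: whenever $a,a',b,b'$ are distinct, $a$ and $a'$ have the same colour, and $b$ and $b'$ have the same colour, the principal submatrix on $\{a,a',b,b'\}$ has a row with sum $1$.

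Let $d=1$ and $W\in\mathcal F$. Colour $a\in\{2,\dots,n\}$ by $x_1(w_a)$, and put $M_{ab}=y_a(w_b)$. For $a,a',b,b'$ as above, the vector $w_a+w_{a'}+w_b+w_{b'}$ has $x_j=1$ exactly for $j\in\{a,a',b,b'\}$. Since $W$ is free, $M$ is good. Also, $W$ is determined by $M$ and the first components of the vectors $w_a$. Let $X(t)$ be the largest number of good matrices on a coloured set of $t$ elements. By (\ref{normal}), it suffices to prove that
\begin{equation}\label{good}
 \log X(t)\le t^2/2+O(t^{3/2}\log t).
\end{equation}

Let $|\Omega|=t\ge2$, and divide $\Omega$ into sets $\Omega_1,\Omega_2$ of sizes $\lfloor t/2\rfloor,\lceil t/2\rceil$. Fix good matrices on $\Omega_1$ and on $\Omega_2$. Put $E=\Omega_1\times\Omega_2$. A good matrix $M$ with these diagonal blocks is determined by the map $(a,b)\mapsto(M_{ab},M_{ba})$ on $E$. Let $\mathcal G\subset(\F^2)^E$ be the set of these maps.

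We claim that $\mathcal G$ does not shatter $\{a,a'\}\times\{b,b'\}$ if $a\ne a'$ have the same colour and $b\ne b'$ have the same colour. Suppose that it does. A three-element subset of $\F^2$ contains two points which differ only in the first coordinate, and two points which differ only in the second. Use a pair of the first kind at $(a,b)$ and $(a',b')$, and a pair of the second kind at $(a,b')$ and $(a',b)$. Then the entries
\[
 M_{ab},\quad M_{a'b'},\quad M_{b'a},\quad M_{ba'}
\]
can be prescribed arbitrarily, while the other twelve entries of the principal submatrix stay fixed. These four entries lie in four different rows. So all row sums can be made $0$, a contradiction.

Regard a shattered set as a bipartite graph, and divide its edges according to the colours of their ends. By the claim, it is a union of four graphs without $4$-cycles. Each of these has at most $t^{3/2}$ edges \cite{KST}. Lemma \ref{lem:sauer} and $2|E|+1\le t^2$ give
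\[
 \log|\mathcal G|\le|\Omega_1||\Omega_2|+8t^{3/2}\log t .
\]
Hence the function $X_0(t)=\log X(t)-t^2/2$ satisfies
\[
 X_0(t)\le X_0(\lfloor t/2\rfloor)+X_0(\lceil t/2\rceil)+8t^{3/2}\log t ,
\]
which implies (\ref{good}). \qed

\section{Proof of Main Theorem}\label{sect:main}

\subsection{Lower bound}

For completeness we prove the lower bound in the form which we need. The manifolds used are products of tori and real Bott manifolds (cf.\ \cite{CMO,GS}).

\begin{prop}\label{prop:lower}
Let $2\le k\le n-1$ and $d=n-k$. Then
\[
 \log F(n,k)\ge\frac{(k-1)(k-2)}{2}-d^2-n-\log n! .
\]
\end{prop}
\begin{proof}
Choose $c_{ji}\in\F$ for $1\le i<j\le k-1$. Let $W$ be the image of the map $\F^k\to V_n$ which sends $v$ to the vector with components
\begin{align*}
 (x_j,y_j)&=\Bigl(v_{j+1},\ v_{j+1}+v_j+\sum_{i<j}c_{ji}v_i\Bigr)\qquad(1\le j\le k-1),\\
 (x_k,y_k)&=(0,v_k),\qquad (x_{k+1},y_{k+1})=(v_1,v_1),
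\end{align*}
and with all other components zero.

Suppose that $v\ne0$, and let $v_i$ be its first nonzero entry. If $i=1$, the component $k+1$ equals $(1,1)$. If $i>1$, the component $i-1$ equals $(1,1)$. Thus $W$ is free of dimension $k$. The functionals $\chi_1,\dots,\chi_k$ form a basis of $W^*$, and the remaining $d$ functionals $\chi_j$ vanish on $W$. Since $v$ can be read off from the $x_j$, different choices of $(c_{ji})$ give different subspaces. Now apply Lemma \ref{lem:fibre} with $e=d$.
\end{proof}

\subsection{Conclusion}

By Lemma \ref{lem:dict}, the upper bound in the assertion (1) follows from Theorem \ref{thm:upper}, applied with $\varepsilon/11$ in place of $\varepsilon$. (We may assume that $\varepsilon<1$.) If $(1-\delta)n\le k\le n-1$, Proposition \ref{prop:lower} gives
\[
 \log F(n,k)\ge\left(\tfrac12-2\delta\right)n^2-O(n\log n).
\]
This is the lower bound in (1), once $\delta\le\varepsilon/4$ and $n$ is large.

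By Theorem \ref{thm:RS}, the number of GHW manifolds of dimension $n$ is $F(n,n-1)$. The assertion (2) follows from Lemma \ref{lem:dict}, Theorem \ref{thm:one} and Proposition \ref{prop:lower}. \qed

\section{Applications}\label{sect:appl}

We compare flat manifolds with crystallographic groups. Recall that $V_n$ has at most $4\cdot2^{k(2n-k)}$ subspaces of dimension $k$. By Lemma \ref{lem:dict}, there are at most $4(n+1)2^{n^2}$ crystallographic groups of diagonal type in dimension $n$.

On the other hand, consider the subspaces $W$ such that $\chi_1,\dots,\chi_{n-1}$ form a basis of $W^*$ and $\chi_n|_W=0$. The $y_j$ can be arbitrary linear combinations of this basis, so there are $2^{n(n-1)}$ such subspaces. By Lemma \ref{lem:fibre}, they give at least
\begin{equation}\label{cryst}
 2^{n^2-O(n\log n)}
\end{equation}
isomorphism classes of crystallographic groups, all with point group $(\Z/2)^{n-1}$ (cf.\ \cite{Sch}).

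\begin{proof}[Proof of Corollary \ref{cor:gap}]
Take $\delta\le1/2$ as in Main Theorem (1) for $\varepsilon=1/4$, and let $n$ be large. If $(1-\delta)n\le k\le n-1$, then $F(n,k)\le2^{3n^2/4}$. If $k<(1-\delta)n$, then
\[
 F(n,k)\le4\cdot2^{k(2n-k)}\le4\cdot2^{(1-\delta^2)n^2}.
\]
Finally $F(n,n)=0$, since an isometry with linear part $-1$ has a fixed point. Summing over $k$, we obtain the first assertion with $c=\delta^2/2$. The second assertion follows from (\ref{cryst}).
\end{proof}

\begin{rem}
The restriction on $k$ in Main Theorem cannot be dropped. Let $k=\lfloor2n/5\rfloor$, and take a random linear map $\F^k\to V_n$. The probability that some nonzero vector has an image without a component $(1,1)$ is at most $2^k(3/4)^n$, which tends to $0$. With probability tending to $1$, the image is also effective, and the $\chi_j$ are nonzero and pairwise distinct on it. By Lemma \ref{lem:fibre}, we get $\log F(n,k)=(16/25+o(1))n^2$.

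We do not determine the best constant $c$ in Corollary \ref{cor:gap}. For orientable GHW manifolds, our results give only an upper bound.
\end{rem}

\end{document}
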